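# Coherence of a polariton condensate beyond the Markov and semiclassical approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantized polariton mode coupled, at any strength, to a pumping reservoir with memory. Under an explicit stability condition on the self-energy, we prove that the universal relation between the second order coherence function and the share of coherent occupation holds in the limit of weak interaction, on both sides of threshold. We correct the known expression for its control parameter and obtain the first correction to the occupation and to all equal-time coherence functions in closed form, with a controlled remainder.

## I. Introduction

The light leaking from a microcavity gives direct access to the number statistics of a polariton condensate. Coherence functions of second and higher order have been measured across the condensation threshold [1, 2], and describing them requires a theory of fluctuations.

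Asriyan, Elistratov and Lozovik [3] proposed such a theory for a single mode. They reduced a Langevin equation with memory to a time-local one and expressed both $g_2(0)$ and the coherent share $\eta$ through one parameter $\alpha$. Eliminating $\alpha$ gives a curve $g_2(0)=G(\eta)$ with no material constants. Their derivation treats the field semiclassically, assumes Markovian evolution, is restricted to the condensed side, and provides no error estimate.

The underlying truncated Gaussian distribution goes back to Risken's laser theory [4] and also describes an equilibrium polariton mode [5]. Quantum master equations give the statistics at finite occupation, but they eliminate the gain medium adiabatically [6, 7] or treat frequency-dependent gain at weak coupling [8]. Takemura, Takiguchi and Notomi [9] used simulations and a center manifold reduction to show that Risken's statistics survive a finite carrier lifetime in classical rate equations. Rigorous reductions of this type exist for classical stochastic equations [10]. We know of no controlled result that includes quantization, memory and strong reservoir coupling together.

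Here we give one. With $N$ the occupation and $g$ the interaction constant, so that $N\propto g^{-1/2}$ near threshold, we prove that

$$g_2(0)=\eta+\alpha\eta^2+\frac{q\,(2-\eta)}{N}+O(g).$$

We find $N$ and all higher coherence functions to the same relative accuracy. The entire correction depends on the reservoir through two explicit numbers, $p$ and $q$. We also show that the expression for $\alpha$ in Ref. [3] contains a spurious factor $1-\Re\Sigma'$.

The proof combines three established tools: Popov's method for Lyapunov functions [11], perturbed test functions [12], and Stein's method for stationary distributions [13]. We apply them to the exact equation for the Husimi function.

Section II recalls the Markovian result and Section III defines the model. Section IV separates slow and fast variables, Section V relates them to observables, and Section VI gives the solution. Two appendices supply the moment bounds and spectral identities.

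## II. Motivation: polaritonic system

The condensate of Ref. [3] obeys ($\hbar=k_B=1$)

$$i\partial_t\phi=\Big(-\varepsilon-\frac{i\Gamma}{2}+g|\phi|^2\Big)\phi+\int^t\Sigma(t-t')\phi(t')\,dt'+\text{noise},\tag{1}$$

where $\Gamma>0$ is the leakage rate, $g>0$, and $\Sigma$ is the retarded self-energy of the pump. The mean-field frequency $\nu_0$ and occupation $\rho_0$ satisfy

$$\Im\Sigma(\nu_0)=\frac\Gamma2,\qquad g\rho_0=\nu_0+\varepsilon-\Re\Sigma(\nu_0).\tag{2}$$

Negative $\rho_0$ corresponds to the normal side of threshold. The coherent share is $\eta=\rho_0/N$.

For real $u$, let $\langle\cdot\rangle_0$ denote the average over $r\ge0$ with weight $e^{-\xi^2/2}$, where $\xi=r-u$. The normalized density at $r=0$ and the moments $M_k=\langle r^k\rangle_0$ obey

$$\lambda=\frac{\sqrt{2/\pi}\;e^{-u^2/2}}{1+\operatorname{erf}(u/\sqrt2)},\qquad M_1=u+\lambda,\qquad M_{k+1}=uM_k+kM_{k-1}\quad(k\ge1).\tag{3}$$

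The Markovian result is, with $\alpha=u^{-2}$ and $u>0$,

$$\eta=\frac{u}{M_1},\qquad G(\eta)=\frac{M_2}{M_1^2}=\eta+\alpha\eta^2.\tag{4}$$

Since $d\eta/du=\lambda M_2/M_1^2>0$, Eq. (4) defines $G$ for all real $u$, and $G(0)=\pi/2$.

## III. Model system

We represent the reservoir by two finite networks of damped bosonic modes, as in the pseudomode method [14]. Let $\mathbf b$ be the column of annihilation operators of the absorbing network, and $\mathbf d^\dagger$ the column of creation operators of the emitting one. The condensate mode $a$ is coupled to them by

$$\hat H=-\varepsilon a^\dagger a+\frac g2a^{\dagger2}a^2+\hat H_{\rm res}+\Big[a^\dagger\big(\mathbf v_-^\dagger\mathbf b+\mathbf v_+^\dagger\mathbf d^\dagger\big)+\text{h.c.}\Big].\tag{5}$$

The modes decay into vacuum through linear Lindblad terms, $a$ at rate $\Gamma$. Each network is passive. Without coupling, $\partial_t\langle\mathbf b\rangle=A_-\langle\mathbf b\rangle$ and $\partial_t\langle\mathbf d^\dagger\rangle=A_+\langle\mathbf d^\dagger\rangle$, where $A_\pm+A_\pm^\dagger\le0$ and all eigenvalues of $A_\pm$ have negative real part.

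With $\mathcal G_\pm=(-i\omega-A_\pm)^{-1}$, the self-energy and the in- and out-scattering rates are

$$\Sigma=i\mathbf v_+^\dagger\mathcal G_+\mathbf v_+-i\mathbf v_-^\dagger\mathcal G_-\mathbf v_-,\qquad W_\pm=2\Re\,\mathbf v_\pm^\dagger\mathcal G_\pm\mathbf v_\pm\ge0.\tag{6}$$

Thus $2\Im\Sigma=W_+-W_-$ and $i\Sigma^K=W_++W_-$. Such networks produce arbitrary non-negative rational rates vanishing at infinity, and Eq. (1) is their truncated Wigner approximation. We assume neither weak coupling nor short memory. The thermal relation $W_-=W_+e^{(\omega-\mu)/T}$ is not needed.

## IV. Exploring the evolution

### A. Condensate state

From now on we measure frequency from the condensate line, $\Omega=\omega-\nu_0$. Define

$$K(\Omega)=\Omega-\Sigma(\nu_0+\Omega)+\Sigma(\nu_0),\qquad D=2\Im K=\Gamma+W_--W_+,$$

$$\zeta=\zeta_r+i\zeta_i=1/K'(0).\tag{7}$$

We impose two conditions on the reservoir.

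**(A)** $D'(0)>0$, and $\Omega=0$ is the only zero of $K$ with $\Im\Omega\ge0$. This says that a single line reaches threshold and that the blueshift saturates its gain.

**(B)** The function

$$\Pi(\Omega)=\Big[\Omega+\frac{\Gamma\,\Re K'(0)}{D'(0)}\Big]D(\Omega)-\Gamma\,\Re K(\Omega)\tag{8}$$

is positive for all real $\Omega\neq0$, with $\Pi''(0)>0$ and $\Pi(\infty)>0$. The equalities $\Pi(0)=\Pi'(0)=0$ hold automatically.

Some global condition like (B) is necessary, because a second gain peak could sustain a dense condensate even when the vacuum is stable. To lowest order in the coupling, (B) requires $[1+\Omega D'(0)/\Gamma](W_+-W_-)<\Gamma$, so the gain curve must not cross its tangent hyperbola. For Lorentzian gain, (A) and (B) hold at every coupling above the minimum needed for condensation (Section VI C).

Three real numbers $T_*$, $n_1$, $n_b$ are defined by

$$\frac{W_+}{D}=\frac{T_*}{\Omega}+n_1+O(\Omega),\qquad n_b=\mathrm{PV}\!\int\frac{d\Omega}{2\pi}\,\frac{W_+-T_*D/\Omega}{|K|^2}.\tag{9}$$

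Here $T_*>0$ is the effective temperature at the condensate line. The number $n_b$ is the spectral background in excess of the Rayleigh–Jeans law at that temperature. We set

$$\sigma=\sqrt{T_*/g},\qquad u=\rho_0/\sigma,\qquad\delta=\sigma^{-1/2}.\tag{10}$$

We fix the reservoir, let $g\to0$, and tune $\varepsilon$ so that $u$ stays in a bounded interval. This covers any fixed point of the curve (4) and its continuation below threshold. All error terms are uniform on that interval.

### B. Quantum evolution

Take a stationary state with finite moments. We may average it over the global phase without changing the number statistics, so it is also stationary in the frame rotating at $\nu_0$.

Its Husimi function is a probability density in $\mathbf x=(\phi,\mathbf b,\bar{\mathbf d})$. We write $\mathbb E$ for the average over it and $\mathbf e$ for the unit vector along $\phi$. Stationarity means $\mathbb E[\mathcal Lf]=0$ for smooth $f$ with polynomially bounded derivatives, where

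$$\mathcal L=\Big[(A\mathbf x-i\mathbf eF)\cdot\partial_{\mathbf x}+\frac{ig}{2}\phi^2\partial_\phi^2+\text{c.c.}\Big]+\sum_{jk}B_{jk}\partial_j\bar\partial_k,\qquad F=g(|\phi|^2-\rho_0-2)\phi,\tag{11}$$

$$A=\begin{pmatrix}i\Re\Sigma(\nu_0)-\Gamma/2&-i\mathbf v_-^\dagger&-i\mathbf v_+^\dagger\\-i\mathbf v_-&A_-+i\nu_0&0\\ i\mathbf v_+&0&A_++i\nu_0\end{pmatrix}.$$

The diffusion matrix is $B=B_W-(A+A^\dagger)/2$, where $B_W=\frac12\operatorname{diag}(\Gamma,-A_--A_-^\dagger,-A_+-A_+^\dagger)$ is its Wigner counterpart.

Equation (11) is exact. Its interaction terms follow from the product rule $f\exp(-\overleftarrow\partial_{\bar\phi}\overrightarrow\partial_\phi)h$ for antinormal symbols, which terminates at second order for the Hamiltonian (5). The second-order part of $\mathcal L$ need not be positive. We only use positivity of the Husimi function itself.

Let $\mathcal G=(-i\Omega-A)^{-1}$. A Schur complement gives $\mathbf e^\dagger\mathcal G\mathbf e=i/K$. By (A), the matrix $A$ has a simple zero eigenvalue, and its restriction $A_f$ to the complementary invariant subspace is stable.

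Let $\mathbf e_s$ and $\mathbf l$ be the right and left null vectors, normalized by $\mathbf e^\dagger\mathbf e_s=\mathbf l^\dagger\mathbf e_s=1$. Then $\mathbf l^\dagger\mathbf e=\zeta$ and

$$\mathcal G=\frac{i\,\mathbf e_s\mathbf l^\dagger}{\Omega}+\mathcal G_f,$$

with $\mathcal G_f$ regular at $\Omega=0$. We split the field into slow and fast parts:

$$\psi=\mathbf l^\dagger\mathbf x,\qquad\mathbf y=\mathbf x-\mathbf e_s\psi,\qquad\chi=\mathbf e^\dagger\mathbf y,\qquad z=\delta\psi,\qquad r=|z|^2.$$

With $\mathbf e_f=\mathbf e-\zeta\mathbf e_s$,

$$\phi=\frac z\delta+\chi,\qquad\partial_\phi=\delta\zeta\,\partial_z+\mathbf e_f\cdot\partial_{\mathbf y},\qquad F=T_*\delta\,\big(|z+\delta\chi|^2-u-2\delta^2\big)(z+\delta\chi).\tag{12}$$

Appendix A proves that, for every $k$ and all sufficiently small $g$,

$$\mathbb E|z|^k+\mathbb E|\mathbf y|^k\le c_k,\tag{13}$$

with $c_k$ independent of $g$. This is the only use of (B). It justifies all the remainder estimates below.

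We shall need three constants of the linear problem:

$$B_s=\mathbf l^\dagger B\mathbf l,\qquad C=\int\frac{d\Omega}{2\pi}\,\mathbf e^\dagger\mathcal G_fB\mathcal G_f^\dagger\mathbf e,\qquad\theta=\theta_r+i\theta_i=\mathbf e^\dagger\mathcal G_f(0)\,(B\mathbf l-iT_*\mathbf e).\tag{14}$$

Appendix B shows that

$$B_s=-2T_*\zeta_i>0,\qquad\theta_i=-(1+n_1)\zeta_i,\qquad\theta_r+C-1=n_b-\zeta_r.\tag{15}$$

### C. Averaging over the fast modes

By Eq. (12), $\mathcal L=\mathcal L_0+\delta\mathcal L_1+\delta^2\mathcal L_2+\dots$ is a polynomial in $\delta$. It is invariant under $(\delta,\mathbf y)\to(-\delta,-\mathbf y)$, so $\mathcal L_j$ changes parity in $\mathbf y$ exactly when $j$ is odd.

The operator $\mathcal L_0$ acts on $\mathbf y$ alone, with drift $A_f\mathbf y$ and constant diffusion. On polynomials it is triangular and preserves parity. Stability of $A_f$ makes its zero eigenvalue simple. Hence any polynomial $R(\mathbf y,\bar{\mathbf y})$ can be written as $R=[R]+\mathcal L_0\tilde R$, where $[R]$ is a constant and $\tilde R$ a polynomial. In particular $[|\chi|^2]=C$, $[\chi^2]=0$, and $[R]=0$ for odd $R$.

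For any admissible $h(z,\bar z)$, stationarity of $\tilde Rh$ gives

$$\mathbb E[Rh]=[R]\,\mathbb Eh-\delta\,\mathbb E[\mathcal L_1(\tilde Rh)]+O(\delta^2).$$

For odd $R$ this is $O(\delta)$. For even $R$ the function $\mathcal L_1(\tilde Rh)$ is odd, so its mean is itself $O(\delta)$. Therefore

$$\mathbb E[Rh]=O(\delta)\quad(R\text{ odd}),\qquad\mathbb E[Rh]=[R]\,\mathbb Eh+O(\delta^2)\quad(R\text{ even}).\tag{16}$$

Now take $f=f(r)$ and define $\mathcal Sf=(rf')'-r\xi f'$. Expanding Eq. (12) and using $B_s=-2T_*\zeta_i$,

$$\begin{aligned}\mathcal Lf={}&\delta^2B_s\,\mathcal Sf+\delta^3T_*\Big\{-i\zeta\big[(\xi+r)\chi\bar z+r\bar\chi z\big]f'+\text{c.c.}\Big\}\\&+\delta^4T_*\Big\{-i\zeta\big[2r|\chi|^2+\bar z^2\chi^2-2r\big]f'+\tfrac i2\zeta^2r^2f''+\text{c.c.}\Big\}+\delta^5\mathcal L_5f+O(\delta^6).\end{aligned}\tag{17}$$

The terms of order $\delta^3$ and $\delta^5$ are odd in $\mathbf y$. By Eq. (16), $\mathbb E[\mathcal Sf]=O(\delta^2)$. Setting $h=f'$, this reads

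$$\mathbb E[(rh)']=\mathbb E[r\xi h]+O(\delta^2).\tag{18}$$

Next apply stationarity to $\mathbf y\bar zh(r)$. The contribution of $\mathcal L_2$ is odd, so

$$A_f\,\mathbb E[\mathbf y\bar zh]+\delta\Big(-iT_*\mathbf e_f\,\mathbb E[r\xi h]+(1-\mathbf e_s\mathbf l^\dagger)B\mathbf l\;\mathbb E[(rh)']\Big)=O(\delta^3).$$

Multiplying by $\mathbf e^\dagger\mathcal G_f(0)=-\mathbf e^\dagger A_f^{-1}$ and using Eq. (18),

$$\mathbb E[\chi\bar zh]=\delta\,\theta\,\mathbb E[r\xi h]+O(\delta^3).\tag{19}$$

This is the correlation between the condensate and the fast modes, which an adiabatic elimination omits.

## V. Observables

The occupation and the coherence functions $g_k(0)=\langle a^{\dagger k}a^k\rangle/N^k$ are normally ordered. The antinormal symbol of $a^{\dagger k}a^k$ is $|\phi|^{2k}-k^2|\phi|^{2k-2}+\dots$. With $h=r^k$, we therefore have

$$\sigma^{-k}\langle a^{\dagger k}a^k\rangle=\mathbb E\Big[h+\delta(\chi\bar z+\bar\chi z)h'+\delta^2(|\chi|^2-1)(rh')'+\delta^2\Re(\chi^2\bar z^2)h''\Big]+O(\delta^4).$$

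The omitted term of order $\delta^3$ is odd and is absorbed in the remainder. Equations (16), (18) and (19) then give

$$\sigma^{-k}\langle a^{\dagger k}a^k\rangle=\mathbb Eh+\delta^2(2\theta_r+C-1)\,\mathbb E[r\xi h']+O(\delta^4).\tag{20}$$

## VI. Solving the evolution equation

### A. Stationary moments

We average Eq. (17) using Eqs. (16) and (19). Equation (18) gives $\mathbb E[r^2f'']=\mathbb E[rf'(r\xi-2)]+O(\delta^2)$. Equation (15) gives $\Im(\zeta\theta)=\zeta_i[\theta_r-(1+n_1)\zeta_r]$. Dividing by $\delta^2B_s$, we obtain

$$\mathbb E[\mathcal Sf]=\delta^2\,\mathbb E[rf'w]+O(\delta^4),\tag{21}$$

$$w=\theta_r(\xi^2+2r\xi)-(1+n_1)\zeta_r\xi^2+2(C-1)-\zeta_r(r\xi-2).$$

For admissible $h(r)$, the equation $\mathcal Sf=h-\langle h\rangle_0$ is solved by

$$rf'(r)=e^{\xi^2/2}\int_0^r\big(h(s)-\langle h\rangle_0\big)e^{-(s-u)^2/2}ds=-\int_0^\infty\big(h(r+s)-\langle h\rangle_0\big)e^{-s\xi-s^2/2}ds.$$

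The first form shows that $f$ is smooth at $r=0$. The second shows that its derivatives grow at most polynomially. Thus $f$ is admissible, and Eq. (21) gives $\mathbb Eh=\langle h\rangle_0+O(\delta^2)$.

We apply this estimate to the correction terms of Eqs. (20) and (21). Let $\operatorname{Cov}_0$ be the covariance under $\langle\cdot\rangle_0$. Integration by parts gives $\langle rf'X'\rangle_0=-\langle X\mathcal Sf\rangle_0=-\langle f\mathcal SX\rangle_0$, and hence

$$\langle rf'w\rangle_0=-\operatorname{Cov}_0\Big(h,\int^r\!w\Big),\qquad\langle r\xi h'\rangle_0=\operatorname{Cov}_0(h,\;r\xi^2-\xi-r).$$

The total correction is therefore $\delta^2\operatorname{Cov}_0(h,\Phi)$, with

$$\begin{aligned}\Phi'&=-w+(2\theta_r+C-1)(\xi^2+2r\xi-2)\\&=(\theta_r+C-1)(\xi^2+2r\xi-4)+(1+n_1)\zeta_r\xi^2+\zeta_r(r\xi-2).\end{aligned}$$

Only the combination $\theta_r+C-1$ survives, and Eq. (15) expresses it through the self-energy. We have proved the following.

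**Theorem.** Let (A) and (B) hold, and let $g\to0$ with $u$ bounded. For every $k$, each stationary state with finite moments satisfies

$$\boxed{\;\langle a^{\dagger k}a^k\rangle=\sigma^k\Big[M_k+\frac1\sigma\operatorname{Cov}_0(r^k,\Phi)+O(\sigma^{-2})\Big],\qquad\Phi'=p\,(r\xi-2)+q\,\xi^2,\;}\tag{22}$$

where

$$p=2n_b-\zeta_r,\qquad q=n_b+n_1\zeta_r.\tag{23}$$

### B. Occupation and coherence

The leading term of Eq. (22) gives the curve (4) for arbitrary memory and coupling, on both sides of threshold. Its parameter is

$$\alpha=\frac{T_*}{g\rho_0^2}=\frac{W_+(\nu_0)}{2g\rho_0^2\,|\Im\Sigma'(\nu_0)|}.\tag{24}$$

If the reservoir obeys the thermal relation at $\nu_0$, then $W_+(\nu_0)=\frac\Gamma2\big[1+\coth\frac{\mu-\nu_0}{2T}\big]$. Apart from its sign, Eq. (46) of Ref. [3] is Eq. (24) multiplied by $1-\Re\Sigma'(\nu_0)$.

That factor should be absent. Memory multiplies both the restoring force and the noise power by $|\zeta|^2$, and it cancels in their ratio. The reduction in Ref. [3] rescales only the force.

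For the first correction, integration by parts gives

$$\operatorname{Cov}_0(r,\xi)=1-\lambda M_1,\qquad\operatorname{Cov}_0(r,\xi^2)=\lambda M_2,\qquad\operatorname{Cov}_0(r,\xi^3)=3-\lambda M_3.$$

Since $\Phi=(p+q)\xi^3/3+pu\xi^2/2-2p\xi$, the occupation is

$$N=\sigma M_1+N_1+O(\sigma^{-1}),\qquad N_1=q\Big(1-\frac{\lambda M_3}{3}\Big)-p\Big(1-\lambda M_1-\frac{\lambda M_3}{6}\Big).\tag{25}$$

Similarly, $\langle r\xi\rangle_0=1$ and $\operatorname{Cov}_0(r\xi,\Phi)=\langle r\Phi'\rangle_0=q(2M_1-u)$. This gives

$$g_2(0)=\eta+\alpha\eta^2+\frac{q\,(2-\eta)}{N}+O(g),\tag{26}$$

where $\eta=\rho_0/N$ is the actual coherent share and $\alpha\eta^2=\sigma^2/N^2$.

To eliminate $u$, we use $d(u/M_1)/du=\lambda M_2/M_1^2$ and $dM_1/du=1-\lambda M_1$. The result is the corrected universal relation

$$\boxed{\;g_2(0)=G(\eta)+\frac1N\Big[q\,(2-\eta)-\frac{2N_1}{\lambda M_1M_2}\Big]+O(g).\;}\tag{27}$$

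At threshold it becomes

$$g_2(0)=\frac\pi2+\frac{(\pi-\frac83)\,p+(\frac{10}3-\pi)\,q}{N}+O(g).\tag{28}$$

The error of the uncorrected curve is thus generically of order $\sqrt g$, and Eq. (27) reduces it to order $g$. For $p\ne q$ the bracket in Eq. (27) grows as $1/\lambda\sim e^{1/2\alpha}$ when $\alpha\to0$. The parameter-free relation is therefore ill-conditioned near $\eta=1$, and Eqs. (25) and (26) are the better form for comparison with data there.

### C. Lorentzian gain

Take a single emitting mode, with $A_+=-i\omega_d-\gamma/2$, $v_+=J$ and $4J^2>\Gamma\gamma$. The offset $\Delta=\nu_0-\omega_d>0$ is fixed by $J^2\gamma=\Gamma|L|^2$, where $L=\Delta+i\gamma/2$.

Let $\kappa=\Gamma/\gamma$, which is the memory time in units of the polariton lifetime. Let $s=\gamma^2/4\Delta^2$ and $L_1=L-\kappa\bar L$. Then

$$K=\frac{\Omega(\Omega+L_1)}{\Omega+L},\qquad D=\frac{\Gamma\Omega(\Omega+2\Delta)}{|\Omega+L|^2},\qquad\Pi=\frac{\Gamma(1+\kappa)|L|^2}{2\Delta}\,\frac{\Omega^2}{|\Omega+L|^2}.$$

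Since $\Im L_1>0$, conditions (A) and (B) hold for every $\kappa$. Equation (9) gives

$$T_*=\frac{|L|^2}{2\Delta},\qquad n_1=-\frac{1+s}4,\qquad n_b=\frac{\kappa(1-\kappa)|L|^2}{2(1+\kappa)|L_1|^2}.$$

With $\zeta=L/L_1$, we find

$$q=-\frac{1+s}{4(1+\kappa)},\qquad p=-\frac{1-\kappa+s(1+\kappa+2\kappa^2)}{(1+\kappa)\big[(1-\kappa)^2+s(1+\kappa)^2\big]}.\tag{29}$$

For $\Gamma=\gamma=2\Delta$ the threshold value is $\pi/2-(\pi-2)/(4N)+O(g)$. The Markovian limit $\kappa\to0$ with the same line shape gives twice this correction.

The factor $1-\Re\Sigma'(\nu_0)$ equals $1-\kappa(1-s)/(1+s)$ in this example. For $s<1$ it changes sign as $\kappa$ grows, whereas the true $\alpha$ stays positive.

As a check, the linear two-mode problem can be solved directly. With the level a distance $E$ above its threshold position,

$$N=\frac{(1+\kappa)|L|^2}{E\,[2\Delta(1+\kappa)+E]}=\frac{T_*}{E}+q+O(E).$$

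This matches the $u\to-\infty$ form of Eq. (25) with $E=-g\rho_0$.

## VII. Conclusion

The universal coherence curve of Ref. [3] is the weak-interaction limit of the exact quantum stationary state. It requires neither short reservoir memory nor weak coupling, and it continues through threshold. Its control parameter is given by Eq. (24). At the next order, memory and quantization affect all equal-time coherence functions through the two numbers $p$ and $q$ only, and the remaining relative error is $O(g)$.

The theorem covers one condensate mode, a Gaussian reservoir with rational rates, and bounded $\rho_0/\sigma$. The constants in its remainder depend on the reservoir. Bistable operation, non-rational kernels and occupations $\rho_0\gg\sigma$ are not covered.

## Appendix A: Deriving the moment bounds

**Frequency-domain lemma.** We use the strict Kalman–Yakubovich lemma [11] in the following form. Let $A_f$ be stable, and let $H=\mathbf c^\dagger(-i\Omega-A_f)^{-1}\mathbf e_f$. Suppose $\Re H>0$ on the real axis and $\Omega^2\Re H$ has a finite positive limit at infinity. Then there is a matrix $P>0$ with $P\mathbf e_f=\mathbf c$ and $PA_f+A_f^\dagger P<0$.

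We recall the proof, since our matrices are complex and may be non-minimal. First restrict to the cyclic subspace of $\mathbf e_f$. For small $\tau>0$, the Fejér–Riesz factorization provides a vector $\mathbf w$ with

$$2\Re H-\tau|\mathcal G_f\mathbf e_f|^2=|\mathbf w^\dagger\mathcal G_f\mathbf e_f|^2.$$

Let $P$ solve $PA_f+A_f^\dagger P=-\tau-\mathbf w\mathbf w^\dagger$. Then $(P\mathbf e_f-\mathbf c)^\dagger\mathcal G_f\mathbf e_f$ has zero real part on the real axis. It is analytic above the axis and decays at infinity, so it vanishes, and $P\mathbf e_f=\mathbf c$ on that subspace.

To extend $P$ to the whole space, choose its off-diagonal block to satisfy $P\mathbf e_f=\mathbf c$. Take the remaining block to be a large multiple of a Lyapunov matrix of the quotient dynamics.

**Lyapunov function.** Put $\Lambda=-i\Gamma K'(0)/D'(0)$, so that $\Re\Lambda=\Gamma/2$. On the fast subspace define $\mathbf c^\dagger=i\mathbf e^\dagger(A_f+\Lambda)$. Using $\mathbf e^\dagger\mathcal G_f\mathbf e_f=i/K-i\zeta/\Omega$ and $\mathbf e^\dagger\mathbf e_f=1-\zeta$,

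$$H=-\frac{\Lambda-i\Omega}{K}+\frac{\Lambda\zeta}{\Omega}-i.$$

Since $\Lambda\zeta$ is imaginary, $\Re H=\Pi/(2|K|^2)$. Condition (B) is thus exactly the hypothesis of the lemma. With the resulting $P$, set

$$V=\frac g2\big(|\phi|^2-\rho_0-2\big)^2+\frac{\Gamma|K'(0)|^2}{D'(0)}|\psi|^2+\mathbf y^\dagger P\mathbf y.$$

The drift is $\dot\psi=-i\zeta F$ and $\dot{\mathbf y}=A_f\mathbf y-i\mathbf e_fF$. Along it, the three terms of $V$ change at the respective rates

$$2\Re(\bar F\mathbf e^\dagger A_f\mathbf y),\qquad-2\Re(\Lambda\bar F\psi),\qquad\mathbf y^\dagger(PA_f+A_f^\dagger P)\mathbf y-2\Re\big[\bar F\mathbf e^\dagger(A_f+\Lambda)\mathbf y\big].$$

Because $\bar F\phi$ is real, their sum is

$$\dot V=\mathbf y^\dagger(PA_f+A_f^\dagger P)\mathbf y-\Gamma g\big(|\phi|^2-\rho_0-2\big)|\phi|^2.\tag{A1}$$

**Moments.** Let $\mathcal D=|\mathbf y|^2+g|\phi|^4$. Below, $c$ and $c'$ denote positive constants independent of $g$.

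We have $g\rho_0=O(\sqrt g)$, so $g|\rho_0+2|\,|\phi|^2\le c'\sqrt{\mathcal D}$. The second derivatives in $\mathcal LV$ contribute at most $c'(1+g|\phi|^2+g^2|\phi|^4)$. Hence Eq. (A1) gives $\mathcal LV\le-c\mathcal D+c'$ for small $g$.

Also $|F|^2\le2g|\phi|^2V$, so $|\nabla V|^2\le c'V(1+g|\phi|^2)$. The second-order coefficients of $\mathcal L$ are bounded by $c'(1+g|\phi|^2)$, and $(1+g|\phi|^2)^2\le2+2g\mathcal D$. For fixed $k$ and small $g$, it follows that

$$\mathcal LV^k\le V^{k-1}(-c\mathcal D+c'),\qquad V\le c'\sigma(1+\mathcal D).\tag{A2}$$

Stationarity gives $\mathbb E[V^{k-1}\mathcal D]\le c'\,\mathbb EV^{k-1}$, and therefore $\mathbb EV^k\le c'\sigma\,\mathbb EV^{k-1}$. By induction, $\mathbb E|\mathbf x|^{2k}\le c'\sigma^k$. Thus $z$, $F$ and $g|\phi|^2$ have bounded moments.

For $Y=\mathbf y^\dagger P\mathbf y$,

$$\mathcal LY^k\le-cY^k+c'\big[|F|\,Y^{k-1/2}+(1+g|\phi|^2)Y^{k-1}\big].$$

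Young's inequality then bounds $\mathbb EY^k$, which completes the proof of Eq. (13).

Each instance of the theorem uses only finitely many moments. By Eq. (A2), these stay bounded during the evolution from the vacuum when $g$ is small. Limit points of time averages therefore provide stationary states of the required kind.

## Appendix B: Deriving the spectral identities

From the block form of $A$,

$$\mathbf e^\dagger\mathcal GB_W\mathcal G^\dagger\mathbf e=\frac{\Gamma+W_-+W_+}{2|K|^2},\qquad-\mathcal G(A+A^\dagger)\mathcal G^\dagger=\mathcal G+\mathcal G^\dagger.$$

Hence $\mathbf e^\dagger\mathcal GB\mathcal G^\dagger\mathbf e=(W_++D)/|K|^2$. Separating the pole of $\mathcal G$,

$$\frac{W_++D}{|K|^2}=\frac{B_s}{\Omega^2}+\frac{2\Im\beta}{\Omega}+\mathbf e^\dagger\mathcal G_fB\mathcal G_f^\dagger\mathbf e,\qquad\frac{D}{|K|^2}=-\frac{2\zeta_i}{\Omega}-2\Im m.\tag{B1}$$

Here $\beta=\mathbf e^\dagger\mathcal G_fB\mathbf l$ and $m=-i\mathbf e^\dagger\mathcal G_f\mathbf e=1/K-\zeta/\Omega$. Both are analytic in the upper half plane and decay at infinity. By Eq. (14), $\theta=\beta(0)+T_*m(0)$.

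Subtract $T_*/\Omega$ times the second equation of (B1) from the first:

$$\Big(\frac{W_+}{D}-\frac{T_*}{\Omega}+1\Big)\frac{D}{|K|^2}=\frac{B_s+2T_*\zeta_i}{\Omega^2}+\frac{2\Im(\beta+T_*m)}{\Omega}+\mathbf e^\dagger\mathcal G_fB\mathcal G_f^\dagger\mathbf e.\tag{B2}$$

The left side has at most a simple pole at $\Omega=0$, with residue $-2\zeta_i(1+n_1)$. Comparing the singular terms gives the first two identities of Eq. (15).

For the third, take the principal value integral of Eq. (B2) with measure $d\Omega/2\pi$. By the Kramers–Kronig relation, the right side gives $\theta_r+C$. Since $m\simeq(1-\zeta)/\Omega$ at infinity, the integral of $D/|K|^2$ is $1-\zeta_r$. The left side therefore gives $n_b+1-\zeta_r$, as required.
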